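\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Halving Argument for \\Stochastic Online Metric Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Stochastic online metric matching asks for an assignment of $n$
i.i.d.\ requests, as they arrive, to $n$ fixed servers at small
total distance. Three recent papers show that the Fair-Bias
algorithm of Gupta, Guruganesh, Peng, and Wajc~\cite{GGPW} has a
constant competitive ratio on general metrics. We give a simpler
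proof. It shows that the ratio is at most $8$ when requests are
uniform over the servers, and a known reduction turns this into a
ratio of $33$ for an unknown distribution on any metric space.
The proof rests on one inequality, which compares the cost of a
match with $k$ free servers to the cost with $2k$ free servers.
The algorithm's own transport plan splits the request distribution
into $2k$ cells. We pair up the cells and keep the one in each pair
that receives more requests.
\end{abstract}

\section{Introduction}

An instance of online metric matching has $n$ servers, labeled by
$[n]=\{1,\ldots,n\}$ and placed at known points $s_1,\ldots,s_n$ of
a metric space $(X,d)$. The points need not be distinct. Requests
$x_1,\ldots,x_n\in X$ are revealed in order. Before seeing the next
request, the algorithm must assign the current one permanently to a
free server and pay the distance between the two. We write $\ALG$
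for its total payment and $\OPT$ for the cost of a cheapest perfect
matching between the requests and the servers.

We consider independent requests with a common Borel law $D$. The
known i.i.d.\ model reveals $D$ to the algorithm at the start,
whereas the unknown i.i.d.\ model reveals nothing except the
requests themselves. We call an algorithm $\alpha$-competitive if
$\E[\ALG]\leq\alpha\,\E[\OPT]$ on all instances, where we average
over both the input and the algorithm's coins.

\subsection{Previous Work}

Against an adversary, the best deterministic ratio is
$2n-1$~\cite{KP93,KMV94}, and randomization achieves
$O(\log^2 n)$~\cite{BBGN14}. If the adversary's requests are
shuffled, the best ratio is $\Theta(\log n)$~\cite{Rag16}. Gupta et
al.~\cite{GGPW} designed Fair-Bias for the known i.i.d.\ model.
They bounded its ratio by $O((\log\log\log n)^2)$ in general and by
a constant on trees, and asked whether a constant is always
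attainable. The essential case is that in which $D$ is the
\emph{server distribution}
\[
    \nu=\frac1n\sum_{i=1}^n\delta_{s_i},
\]
where $\delta_x$ is a unit mass at $x$. On finite metric spaces, a
ratio of $\alpha$ for Fair-Bias in this case yields $2\alpha+1$ for
any known distribution~\cite{GGPW}. For an unknown distribution it
yields $6\alpha+1$ by a reduction of Harada~\cite{Harada}, and
$4\alpha+1$ by one of Fakcharoenphol, Manurangsi, and
Vajanopath~\cite{FMV}.

Three independent papers have answered the question. Fan and
Kang~\cite{FK} obtained $\alpha=700$. They write the cost as an
integral over a sampling rate, group the servers using nearest
neighbor radii, and treat heavily sampled groups by a recurrence
across sampling rates. Fakcharoenphol et al.~\cite{FMV} cut a
spanning tree tour into clusters, bound the weight of the tree
through its cut relaxation, and treat clusters that are sampled
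repeatedly by a recurrence over multiplicities.

The simplest earlier proof we know is that of Bansal, Gollapudi,
Jabbarzade, Panigrahi, Purohit, and Roghani~\cite{BGJPPR}. They show
that the SOAR algorithm of Chen et al.~\cite{CKKZ} is
$11$-competitive for every known distribution, and deduce
$\alpha=11$ by comparing the two algorithms. After reducing to
random servers, they prove a growth bound for the offline optimum
from an urn process, instances with geometric multiplicities,
extensions of dual solutions, and exponential order statistics. An
induction then sums the costs. They also report that more
complicated arguments give smaller constants.

\subsection{Our Results}

We give a short, self-contained proof of both main theorems of Fan
and Kang~\cite{FK}, with $33$ and $8$ in place of their constants
$8403$ and $700$.

\begin{theorem}\label{thm:unknown}
On every metric space, the unknown i.i.d.\ model admits a
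$33$-competitive randomized algorithm.
\end{theorem}

The algorithm and the reduction behind Theorem~\ref{thm:unknown}
belong to Fakcharoenphol et al.~\cite{FMV}. Our contribution is the
proof of the bound to which the reduction is applied.

\begin{theorem}\label{thm:canonical}
For every metric space and every placement of the servers,
Fair-Bias is $8$-competitive on independent requests with law $\nu$.
\end{theorem}

On finite metric spaces, it follows that Harada's algorithm is
$49$-competitive, and that Fair-Bias is $17$-competitive for any
known distribution. The latter does not improve on the ratio of
$11$ for SOAR.

\subsection{Technical Overview}

Let $g_k$ be the expected cost of the match that Fair-Bias makes
when $k$ servers are free, and let $\OPT_\nu$ be the offline optimum
under $\nu$. The quantity $g_k$ is the expected cost of transporting
$\nu$ to $k$ random servers. We prove that
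\[
    g_k\leq g_{2k}+\frac{2}{\sqrt{nk}}\,\E[\OPT_\nu],
\]
after which Theorem~\ref{thm:canonical} is the sum of a geometric
series.

\paragraph{Cells from the transport plan.}
Take $2k$ random servers and transport $\nu$ to them optimally. Call
the mass sent to a server its \emph{cell}. Now pair up the servers
and keep a random member of each pair. This leaves $k$ random
servers. Spreading each of them back over its cell costs $g_{2k}$ in
expectation. It remains to transport the $k$ surviving cells
to~$\nu$.

\paragraph{Letting the requests choose.}
Draw $n$ requests and keep, in each pair, the cell that receives
more of them. All cells have the same mass, so these choices are
independent fair coins. On average the winner leads by at least
$\frac12\sqrt{n/k}$ requests. The offline matching has to carry this
surplus from the winners to the losers, and so it pays for the
remaining transport.

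Conditioning on the most requested servers is an idea of Gupta et
al.~\cite[Lemma~3.8]{GGPW}. Fakcharoenphol et al.~\cite{FMV} extended
it to clusters, and Lemma~\ref{lem:half} below is a variant of their
argument for overlapping cells. Separating the cost within groups
from the cost between groups is common to~\cite{FMV} and~\cite{FK},
and comparing instances of different sizes is central
to~\cite{BGJPPR}. The new step is to take the groups from the
transport plan of a larger sample. The cost within groups is then
$g_{2k}$ by definition, so no geometric estimate is needed. Each
cell belongs to one sampled server, so no group is ever sampled
twice.

\paragraph{Roadmap.}
Theorem~\ref{thm:canonical} is proved in Section~\ref{sec:fair-bias}
and Theorem~\ref{thm:unknown} in Section~\ref{sec:unknown}.
Appendix~\ref{sec:single} recovers the bound of Fan and Kang on an
individual match from the same inequality.

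\section{Fair-Bias is 8-competitive}\label{sec:fair-bias}

Throughout this section the requests are independent with law $\nu$.

\subsection{The online and offline costs}\label{sec:costs}

For finitely supported probability measures $\mu$ and $\eta$, let
$W_1(\mu,\eta)$ be the least expected distance under a coupling, or
\emph{transport plan}, of $\mu$ and $\eta$. This is a metric. For a
signed measure $z$ of mass zero on the server locations, let
$\tn{z}$ be the maximum of $\sum_x f(x)z(x)$ over $1$-Lipschitz
functions $f$ on those locations. This is a norm, and
Kantorovich--Rubinstein duality~\cite[Remark~6.5]{Villani} states
that $W_1(\mu,\eta)=\tn{\mu-\eta}$ for probability measures on the
server locations. We abbreviate $\delta_{s_i}$ to $\delta_i$ and put
$\nu_F=|F|^{-1}\sum_{i\in F}\delta_i$ for nonempty $F\subseteq[n]$.

\paragraph{The algorithm.}
Give each request a uniformly random label among the servers, free
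or not, at its location. The labels $I_1,\ldots,I_n$ of the requests
are then independent and uniform in $[n]$. When the free set is $F$,
Fair-Bias takes an optimal plan $\rho_F$ from $\nu$ to $\nu_F$,
written as an $[n]\times F$ matrix with row sums $1/n$ and column
sums $1/|F|$. It sends a request with label $i$ to server $j$ with
probability $n\rho_F(i,j)$.

Given the past, the pair $(i,j)$ has law $\rho_F$. So the match has
expected cost $W_1(\nu_F,\nu)$ and uses a uniform member of $F$. It
follows that the free set $F_k$ of size $k$ is a uniform $k$-subset
of $[n]$ and, as observed in~\cite{GGPW},
\begin{equation}\label{eq:alg}
    \E[\ALG]=\sum_{k=1}^n g_k,
    \qquad\text{where}\quad g_k=\E[W_1(\nu_{F_k},\nu)].
\end{equation}
We set $g_k=0$ for $k>n$.

\paragraph{The offline optimum.}
Let $Z=\sum_{t=1}^n(\delta_{x_t}-\nu)$. This is the sum of
$\delta_x-\delta_s$ over the edges $(x,s)$ of an optimal matching,
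so $\tn{Z}\leq\OPT_\nu$. By Jensen's inequality, every random set
$A$, however it depends on the requests, satisfies
\begin{equation}\label{eq:jensen}
    \E\bigl[\tn{\E[Z\mid A]}\bigr]\leq\E[\OPT_\nu].
\end{equation}

\subsection{Halving the free set}\label{sec:halving}

\begin{lemma}\label{lem:half}
Let $1\leq k\leq n$, and let $\mu_1,\ldots,\mu_{2k}$ be probability
measures whose average is $\nu$. Let $A$ contain one element of each
of the pairs $\{1,2\},\ldots,\{2k-1,2k\}$, chosen by independent
fair coins. Then
\[
    \E\biggl[\Bigl\lVert\sum_{j\in A}(\mu_j-\nu)\Bigr\rVert\biggr]
    \leq 2\sqrt{k/n}\;\E[\OPT_\nu].
\]
\end{lemma}

\begin{proof}
Generate each request independently by choosing a uniform index
$j\in[2k]$ and then a point from $\mu_j$. The requests have law
$\nu$. Let $N_j$ be the number of times that $j$ is chosen. From
each pair, put the index with the larger count into $A$, and settle
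ties by independent fair coins.

The law of the counts is invariant under exchanging the two indices
of any one pair. Such an exchange reverses the winner of that pair
only, and it preserves the larger and the smaller count of every
pair. Hence $A$ has the law in the statement and is independent of
these larger and smaller counts. So $\E[N_j\mid A]$ equals
$\E[\max\{N_1,N_2\}]$ for $j\in A$ and $\E[\min\{N_1,N_2\}]$ for
$j\notin A$. Put $T=N_1-N_2$. Since $A$ depends only on the indices
and the coins, and $\sum_{j=1}^{2k}(\mu_j-\nu)=0$, we get
\[
    \E[Z\mid A]=\sum_{j=1}^{2k}\E[N_j\mid A]\,(\mu_j-\nu)
    =\E[|T|]\sum_{j\in A}(\mu_j-\nu).
\]

In view of~\eqref{eq:jensen}, it remains to show that
$\E[|T|]\geq\frac12\sqrt{n/k}$. We use the standard fourth moment
method~\cite{Berger}, as do Fan and Kang~\cite{FK}. The variable $T$
is a sum of $n$ independent terms, each equal to $1$ or $-1$ with
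probability $1/(2k)$ apiece and to $0$ otherwise. Thus $\E[T^2]=n/k$
and $\E[T^4]=n/k+3n(n-1)/k^2\leq4(n/k)^2$. H\"older's inequality
now yields
\[
    \E[|T|]\geq\frac{(\E[T^2])^{3/2}}{(\E[T^4])^{1/2}}
    \geq\frac12\sqrt{n/k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:halving}
For every $1\leq k\leq n$,
\[
    g_k\leq g_{2k}+\frac{2}{\sqrt{nk}}\,\E[\OPT_\nu].
\]
\end{proposition}

\begin{proof}
Suppose first that $2k\leq n$. Let $a_1,\ldots,a_{2k}$ be a uniformly
random sequence of distinct labels, and let $F$ be the set of these
labels. Define the cell of $a_j$ to be its normalized column in the
plan $\rho_F$, that is,
$\mu_j=2k\sum_{i=1}^n\rho_F(i,a_j)\,\delta_i$. The row sums and the
cost of $\rho_F$ give
\begin{equation}\label{eq:cells}
    \frac1{2k}\sum_{j=1}^{2k}\mu_j=\nu,
    \qquad
    \frac1{2k}\sum_{j=1}^{2k}W_1(\delta_{a_j},\mu_j)=W_1(\nu_F,\nu).
\end{equation}
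Independently of the sequence, choose $A$ as in the statement of
Lemma~\ref{lem:half}. Then $F'=\{a_j:j\in A\}$ is a uniform
$k$-subset of $[n]$, and the triangle inequality gives
\[
    W_1(\nu_{F'},\nu)
    \leq\frac1k\sum_{j\in A}W_1(\delta_{a_j},\mu_j)
    +\frac1k\Bigl\lVert\sum_{j\in A}(\mu_j-\nu)\Bigr\rVert.
\]
Fix the sequence and average over $A$. Each index lies in $A$ with
probability $1/2$, so by~\eqref{eq:cells} the first term on the
right has mean $W_1(\nu_F,\nu)$. By Lemma~\ref{lem:half}, the second
has mean at most $2\E[\OPT_\nu]/\sqrt{nk}$. Averaging over the
sequence proves the claim.

For $2k>n$, the usual comparison of sampling with and without
replacement~\cite{Hoeffding,GGPW} is enough. We use the coupling
from~\cite{FK}. Pad $\{I_1,\ldots,I_k\}$ with uniformly random
further labels to a set $U$ of size $k$. By symmetry, $U$ is a
uniform $k$-subset. Given $U$, the label $I_t$ is uniform in $U$ for
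$t\leq k$ and uniform in $[n]$ for $t>k$. Hence
$\E[Z\mid U]=k(\nu_U-\nu)$, and~\eqref{eq:jensen} gives
$g_k\leq\E[\OPT_\nu]/k\leq2\E[\OPT_\nu]/\sqrt{nk}$.
\end{proof}

\subsection{Summing the costs}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Apply Proposition~\ref{prop:halving} at $k,2k,4k,\ldots$ until the
index exceeds $n$. This gives
\begin{equation}\label{eq:telescoped}
    g_k\leq\sum_{\ell\geq0:\;2^\ell k\leq n}
    \frac{2}{\sqrt{2^\ell nk}}\,\E[\OPT_\nu].
\end{equation}
Substitute this into~\eqref{eq:alg}, exchange the sums, and use
$\sum_{1\leq k\leq y}k^{-1/2}\leq2\sqrt y$ with $y=n/2^\ell$:
\[
    \E[\ALG]=\sum_{k=1}^n g_k
    \leq\sum_{\ell\geq0}\frac{4}{2^\ell}\,\E[\OPT_\nu]
    =8\,\E[\OPT_\nu].\qedhere
\]
\end{proof}

\section{Arrivals from an unknown distribution}\label{sec:unknown}

For completeness, we prove the reduction of Fakcharoenphol et
al.~\cite{FMV}, in a form that does not require $X$ to be finite.
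Their algorithm is called Empirical-Fair-Bias. At time $t$, let $F$
be the free set and let $\widehat D_t=t^{-1}\sum_{u\leq t}\delta_{x_u}$.
The algorithm computes an optimal plan $\gamma$ from $\widehat D_t$
to $\nu_F$, with a column for each free label, by a rule that
depends only on $\widehat D_t$ and $F$. It sends $x_t$ to server $j$
with probability $\gamma(x_t,j)/\widehat D_t(x_t)$.

To fix such a rule, identify requests that have the same vector of
distances to the servers, sort the rows lexicographically by these
vectors, and take the lexicographically least optimal plan. All
probabilities and costs of the algorithm are then Borel functions of
the numbers $d(x_t,s_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Shuffling an i.i.d.\ sequence does not change its law. We therefore
begin with fixed points $y_1,\ldots,y_n$ that arrive in uniformly
random order. Number them so that matching each $y_i$ to $s_i$ is
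optimal. Let $B_t\subseteq[n]$ be the set of indices of the first
$t$ arrivals, which is a uniform $t$-subset.

We claim that the free set after $t$ steps is a uniform
$(n-t)$-subset independent of $B_t$. This is clear for $t=0$. Assume
it for $t-1$, and let $F$ be the free set at that point. Given the
past, the next index is uniform outside $B_{t-1}$. So $F$ is
independent of the pair formed by this index and $B_t$. Given $F$
and $B_t$, the index is therefore uniform in $B_t$, and the request
and its server have joint law $\gamma$. In particular, the server is
uniform in $F$ whatever $B_t$ is, which proves the claim.

It also follows that the expected cost of step $t$, given $F$ and
$B_t$, is
\[
    W_1(\widehat D_t,\nu_F)
    \leq\frac1t\sum_{i\in B_t}d(y_i,s_i)
    +W_1(\nu_{B_t},\nu)+W_1(\nu,\nu_F).
\]
The right side has mean $\OPT/n+g_t+g_{n-t+1}$. Sum over $t$ and
average over the points. By~\eqref{eq:alg} and
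Theorem~\ref{thm:canonical},
\begin{equation}\label{eq:unknown}
    \E[\ALG]\leq\E[\OPT]+2\sum_{k=1}^n g_k
    \leq\E[\OPT]+16\,\E[\OPT_\nu].
\end{equation}

Finally, we check the known inequality
$\E[\OPT_\nu]\leq2\E[\OPT]$ (see~\cite[Lemma~6.1]{Harada}). Draw $n$
requests from $D$, match them optimally, and pick a uniform edge of
the matching. Its request has law $D$, its server has law $\nu$, and
its expected length is $\E[\OPT]/n$. Take $n$ independent copies of
this random edge. Their server endpoints form $n$ independent
requests from $\nu$. Move these along the edges, at expected cost
$\E[\OPT]$, to obtain $n$ independent requests from $D$. Matching
the latter optimally costs another $\E[\OPT]$ in expectation. This
proves the inequality, and~\eqref{eq:unknown} becomes
$\E[\ALG]\leq33\,\E[\OPT]$.
\end{proof}

\section*{AI methodologies}
The argument and the text were produced by an AI model. The proofs
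have not been refereed or formally verified.

\begin{thebibliography}{10}

\bibitem{BBGN14}
N.~Bansal, N.~Buchbinder, A.~Gupta, and J.~Naor.
\newblock A randomized {$O(\log^2 k)$}-competitive algorithm for metric bipartite matching.
\newblock {\em Algorithmica}, 68(2):390--403, 2014.

\bibitem{BGJPPR}
N.~Bansal, S.~Gollapudi, P.~Jabbarzade, D.~Panigrahi, M.~Purohit, and M.~Roghani.
\newblock A constant-competitive algorithm for stochastic online metric matching.
\newblock {\em arXiv preprint arXiv:2612.12210}, 2026.

\bibitem{Berger}
B.~Berger.
\newblock The fourth moment method.
\newblock {\em SIAM Journal on Computing}, 26(4):1188--1207, 1997.

\bibitem{CKKZ}
Y.~Chen, Y.~Kanoria, A.~Kumar, and W.~Zhang.
\newblock Feature-based dynamic matching.
\newblock {\em Operations Research}, 74(2):788--803, 2026.

\bibitem{FMV}
J.~Fakcharoenphol, P.~Manurangsi, and P.~Vajanopath.
\newblock {$O(1)$}-competitive stochastic online metric matching in general metrics.
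\newblock {\em arXiv preprint arXiv:2611.39159}, 2026.

\bibitem{FK}
C.~Fan and M.~Kang.
\newblock Constant competitive ratios for stochastic online metric matching.
\newblock {\em arXiv preprint arXiv:2611.40856}, 2026.

\bibitem{GGPW}
A.~Gupta, G.~Guruganesh, B.~Peng, and D.~Wajc.
\newblock Stochastic online metric matching.
\newblock In {\em ICALP}, volume 132 of {\em LIPIcs}, pages 67:1--67:14, 2019.
\newblock Full version: arXiv:1904.09284.

\bibitem{Harada}
T.~Harada.
\newblock Online metric matching with unknown {i.i.d.} arrivals.
\newblock {\em arXiv preprint arXiv:2611.04275}, 2026.

\bibitem{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{KP93}
B.~Kalyanasundaram and K.~Pruhs.
\newblock Online weighted matching.
\newblock {\em Journal of Algorithms}, 14(3):478--488, 1993.

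\bibitem{KMV94}
S.~Khuller, S.~G. Mitchell, and V.~V. Vazirani.
\newblock On-line algorithms for weighted bipartite matching and stable marriages.
\newblock {\em Theoretical Computer Science}, 127(2):255--267, 1994.

\bibitem{Rag16}
S.~Raghvendra.
\newblock A robust and optimal online algorithm for minimum metric bipartite matching.
\newblock In {\em APPROX/RANDOM}, volume~60 of {\em LIPIcs}, pages 18:1--18:16, 2016.

\bibitem{Villani}
C.~Villani.
\newblock {\em Optimal Transport: Old and New}.
\newblock Springer, 2009.

\end{thebibliography}

\appendix
\section{A bound for each match}\label{sec:single}

Fan and Kang~\cite[Theorem~A.1]{FK} extended the bound of Gupta et
al.~\cite[Lemma~4.5]{GGPW} on $g_k$ from trees to all metrics, by
means of a sharper geometric estimate. Their result also follows
from~\eqref{eq:telescoped} and the symmetry under complements that
both papers use.

\begin{theorem}\label{thm:single}
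For every placement of the servers and every $1\leq k\leq n$,
\[
    g_k\leq\frac{10}{n}\sqrt{\frac{n-k}{k}}\,\E[\OPT_\nu].
\]
\end{theorem}

\begin{proof}
We have $g_n=0$, so let $k<n$. Since
$2\sum_{\ell\geq0}2^{-\ell/2}<7$, inequality~\eqref{eq:telescoped}
gives $kg_k\leq7\sqrt{k/n}\,\E[\OPT_\nu]$, and likewise with $n-k$
in place of $k$. Every $k$-subset $F$ satisfies
$k(\nu_F-\nu)=-(n-k)(\nu_{[n]\setminus F}-\nu)$, so
$kg_k=(n-k)g_{n-k}$. Therefore
\[
    kg_k\leq7\sqrt{\frac{\min\{k,n-k\}}{n}}\,\E[\OPT_\nu]
    \leq\frac{7\sqrt{2k(n-k)}}{n}\,\E[\OPT_\nu].
\]
Divide by $k$ and use $7\sqrt2<10$.
\end{proof}

\end{document}
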